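\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\boldsymbol{\Psi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\HP}{HP}

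\title{The Radul Cocycle and Local Index Formulas on Filtered Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a local formula, in terms of the principal symbol alone, for the index of a Heisenberg elliptic operator on an arbitrary closed filtered manifold. The osculating groups may have any step and may vary from point to point. In the first part we construct the Radul cocycle of a filtered manifold. In the second part we show that it is cohomologous to an explicit cocycle on the noncommutative algebra of principal symbols, built from the Todd form and finitely many residues. This remains true for the crossed product by any group of filtered diffeomorphisms. The last part contains the index formula and a fixed point formula for compact groups.
\end{abstract}

\maketitle

\section*{Introduction}

A filtration of the tangent bundle which is compatible with brackets determines a pseudodifferential calculus. The principal symbol at a point is then a convolution operator on a nilpotent Lie group, called the osculating group. An operator with invertible principal symbol is called \emph{Heisenberg elliptic}. It is hypoelliptic, and it is Fredholm when the manifold is closed. We consider the problem of writing its index as the integral of a differential form computed from the principal symbol.

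Rodsphon \cite{Rod} approached this problem through excision in cyclic cohomology. He represented the boundary of the operator trace by a residue cocycle of Radul type \cite{Rad}, which involves many terms of the complete symbol. For the trivial foliation of $\R^n$ he found a cohomologous cocycle involving only the principal symbol, and deduced an index formula. Perrot and Rodsphon \cite{PR}, building on \cite{Per}, extended this computation to all foliations and to crossed products by groups of foliated diffeomorphisms. In these works the osculating groups are abelian.

For contact manifolds, after work of Epstein--Melrose, van Erp \cite{vE} and Baum--van Erp \cite{BvE}, a local formula was obtained by Gorokhovsky and van Erp \cite{GvE1}. They recently extended it to a fixed point formula for compact groups preserving a contact form \cite{GvE2}. Their construction uses special features of the Heisenberg group. For general filtered manifolds the known results are K-theoretic. Mohsen \cite{Moh1} and Ewert \cite{Ewe} compute the index by inverting a Connes--Thom isomorphism, and Mohsen \cite{Moh2} describes the resulting class by an operator-valued symbol, also for singular filtrations. Goffeng and Kuzmin \cite{GK} obtain geometric K-cycles, after a deformation of the symbol, for a class of manifolds whose osculating group is constant and has flat coadjoint orbits.

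In this paper we compute the Radul cocycle with no assumption on the osculating groups. The paper is organized as follows.

Section 1 recalls the calculus of van Erp and Yuncken \cite{vEY} and its residue. Section 2 constructs the Radul cocycle. The abstract theorem of \cite{Rod} is not available here. It requires an elliptic operator of positive order with central principal symbol, and a contact manifold already has none. We use instead an explicit logarithm on the tangent groupoid.

In Section 3 we attach to principal symbols $a_0,\dots,a_m$ a differential form $\Ch_m(a_0,\dots,a_m)$, given by formula \eqref{Ch}. It is a finite sum of residues of expressions obtained from the $a_j$, a connection and a homogeneous norm, by convolution, differentiation and multiplication by polynomials. Section 4 proves the main result. We write $\cS^0_c$ and $\Sigma^0_c$ for the algebras of compactly supported complete and principal symbols of order zero.

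\begin{thm}\label{main}
Let $M$ be a filtered manifold of dimension $n$, and let $\Gamma$ be a discrete group acting on $M$ by diffeomorphisms which preserve the filtration. The functionals
\[ \Phi_m(a_0,\dots,a_m)=\int_M \Td\wedge\Ch_m(a_0,\dots,a_m),\qquad m=1,3,\dots,2n+1, \]
form a $(B,b)$-cocycle on $\Sigma^0_c\rtimes\Gamma$. Its pull-back to $\cS^0_c\rtimes\Gamma$ is cohomologous to the Radul cocycle, and represents the boundary of the operator trace localized at the identity of $\Gamma$.
\end{thm}

Section 5 draws the consequences for index theory.

\begin{thm}\label{index}
Let $P:C^\infty(M,E_0)\to C^\infty(M,E_1)$ be a Heisenberg elliptic operator of any integer order on a closed filtered manifold, with principal symbol $u$. Then the form
\[ \Ch(u)=\sum_{l=0}^n(-1)^l\,l!\,\Ch_{2l+1}(u,u^{-1},\dots,u,u^{-1}) \]
is closed, and
\[ \Ind P=\int_M\Td\wedge\Ch(u). \]
If $P$ is twisted by a vector bundle with curvature $R^W$, the integrand is multiplied by $\tr e^{-R^W}$.
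\end{thm}

The last assertion determines the Chern character of the K-homology class of $P$. For abelian osculating groups we check that $\Phi$ is the usual integral over the cosphere bundle. Replacing the residue by a twisted one gives forms $\Ch_\gamma(u)$ on fixed point sets, and the following result.

\begin{thm}\label{fixed}
In Theorem \ref{index}, suppose that a compact Lie group acts on $M$, $E_0$ and $E_1$, preserves the filtration and commutes with $P$. For every element $\gamma$ of this group,
\[ \tr(\gamma|\ker P)-\tr(\gamma|\operatorname{coker}P)=\sum_Y\int_Y\Td(Y)\wedge\Ch_\gamma(u)+\sum_y\frac{\tr(\gamma|E_{0,y})-\tr(\gamma|E_{1,y})}{|\det(1-\gamma|T_yM)|}. \]
Here $Y$ runs over all components of the fixed point set, and $y$ over the isolated fixed points.
\end{thm}

The idea of the proof is to regard an operator on $M$ as a constant family, parametrized by a second point $y\in M$, and to localize it at $y$ with a Thom form. Each connection on this family gives a cocycle. The trivial connection gives the Radul cocycle. A connection which is linear in coordinates centred at $y$ gives a cocycle that is invariant under dilations, and so sees only principal symbols. No connection is asked to preserve the group law. This is why the osculating groups may vary.

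Several ingredients are borrowed. The cochains are of JLO type \cite{JLO,GS,Qui,Gor}. The use of an odd parameter to insert the logarithm is taken from \cite{Per,Rod}. The Thom form is in the style of Mathai and Quillen \cite{MQ}, and the counting of weights is modelled on Getzler's \cite{Get}. Comparing a flat connection with a linear one is familiar from the algebraic index theorem \cite{NT}. Enlarging the symbol algebra by the coordinates of the osculating group has a K-theoretic precedent in \cite{Moh2}.

We do not treat the singular filtrations of \cite{Moh2}. In the contact case we do not compare our forms pointwise with those of \cite{GvE1,GvE2}.

\section{Heisenberg calculus on filtered manifolds}

\subsection{Carnot charts}
A \emph{filtered manifold} is a manifold $M$ with subbundles $0=H^0\subset H^1\subset\dots\subset H^r=TM$ whose sections satisfy $[H^i,H^j]\subset H^{i+j}$. The graded bundle $V=\bigoplus H^i/H^{i-1}$ is a bundle of nilpotent Lie algebras, with dilations $\varrho_\lambda$. The Baker--Campbell--Hausdorff formula gives each $V_y$ a group law $\bullet$.

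We use local frames $e_1,\dots,e_n$ of $V$ in which $e_j$ is homogeneous, of degree $\nu_j$. The corresponding coordinates are $v^1,\dots,v^n$. Put $|\alpha|=\sum\nu_j\alpha_j$ and $Q=\sum\nu_j$. Degrees of polynomials and orders of vanishing are always counted with these weights.

Let $\TT=(M\times M\times\R^*)\sqcup(V\times\{0\})$ be the tangent groupoid. A \emph{Carnot chart} is a smooth map $(y,x)\mapsto v(y,x)\in V_y$, vanishing on the diagonal, such that
\[ (y,x,t)\longmapsto(y,\varrho_t^{-1}v(y,x),t) \]
is a chart of $\TT$ when it is restricted to $(y,x)$ near the diagonal and extended by the identity at $t=0$. The exponential coordinates of \cite{vEY} give one. We choose the sign so that $d_xv$ induces the identity of $V$ on the diagonal, and we fix such a chart $v$.

Another map $\phi$ is a Carnot chart exactly when each $\phi^j-v^j$ vanishes at $v=0$ to order $>\nu_j$. Hence affine combinations of Carnot charts are Carnot charts. For three nearby points put $v=v(y,x)$, $w=v(x,x')$ and $\tilde v=v(y,x')$. Smoothness of the product of $\TT$ says that
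\begin{equation}\label{law}
\tilde v^j=(v\bullet w)^j+\big(\text{terms vanishing to order}>\nu_j\text{ in }(v,w)\big),
\end{equation}
where $\bullet$ is the law of $V_y$.

\subsection{Pseudodifferential operators}
Fix a vector bundle $E$ over $M$. A properly supported range-fibred distribution on $\TT$, with coefficients in $E$, is a family $P=(P_t)$. For $t\neq0$, $P_t$ acts on sections of $E$. For $t=0$ it acts on each group $V_y$ by $f\mapsto\int P_0(y;w)f(v\bullet w)$. Let $\JJ$ consist of those $P$ which are smooth on $\TT$. Let $\PP^m$ consist of those for which $(P_{\lambda t}-\lambda^mP_t)_t\in\JJ$ for all $\lambda>0$. The operators $P_1$ with $P\in\PP^m$ form $\Psi^m$. We take $m\in\mathbb Z$ throughout.

Let $\Sigma^m$ be the space of smooth families $k(y;w)$ of compactly supported $\operatorname{End}E_y$-valued distributions on $V_y$ such that $\varrho_{\lambda*}k-\lambda^mk$ is smooth, taken modulo smooth families. We use the following results of \cite{vEY}, which also hold with smooth parameters.
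\begin{enumerate}
\item[(a)] $\PP^m\PP^{m'}\subset\PP^{m+m'}$, and $\JJ$ is a two-sided ideal. An element $P\in\PP^m$ is smooth away from the units, and $(t\partial_t-m)P\in\JJ$. For any $N$, it is of class $C^N$ once $m$ is negative enough.
\item[(b)] The principal symbol $\sigma_m(P_1)=[P_0]$ is well defined and multiplicative, and identifies $\Psi^m/\Psi^{m-1}$ with $\Sigma^m$. If $P_0$ is smooth, then $P\in\JJ+t\PP^{m-1}$.
\item[(c)] Differential operators belong to the calculus. An operator with invertible principal symbol has a parametrix in the calculus.
\end{enumerate}
If $P_1$ is smoothing, then iterating (b) and using (a) shows that $P\in\JJ$. Let $\cS=\bigcup\Psi^m/\Psi^{-\infty}$ be the algebra of complete symbols. A subscript $c$ indicates compact support.

In a Carnot chart and a local trivialization of $E$, Taylor's formula at $t=0$ gives a unique expansion of the kernel,
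\begin{equation}\label{exp}
P_1(x,x')\sim\sum_{i\le m}k_i(x;w),\qquad k_i\in\Sigma^i .
\end{equation}
Multiplication by $w^j$ maps $\Sigma^i$ to $\Sigma^{i-\nu_j}$. The derivative $\partial_{w^j}$ maps it to $\Sigma^{i+\nu_j}$, and derivatives in $x$ preserve it.

\subsection{The residue}
Put $\cP=\bigcup t^{-m}\PP^m$ and $\cJ=\bigcup t^{-m}\JJ$. Evaluation at $t=1$ identifies $\cP/\cJ$ with $\cS$. The map $P\mapsto\dot P=t\partial_tP$ is a derivation from $\cP$ to $\cJ$. A differential operator lifts to the constant family.

For $S\in\cJ$, the density $S_t(x,x)$ has a Laurent expansion as $t\to0^+$. We write $\ct$ for the constant term of such an expansion. Note that $\ct\circ\, t\partial_t=0$ on Laurent expansions. Define
\[ \res P=\ct\,\tr\dot P_t(x,x),\qquad \Res P=\int_M\res P . \]
This is the residue of Dave and Haller \cite{DH}, in the groupoid form of \cite{CY,Moh3}. For a representative $k$ of a class in $\Sigma^i$, let $\dot k$ be the smooth density $\frac{d}{d\lambda}\big|_{\lambda=1}\lambda^{-i}\varrho_{\lambda*}k$. Put $\res k=\tr\dot k(0)$ if $i=-Q$, and $\res k=0$ otherwise.

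\begin{lem}\label{res}
The density $\res P$ depends only on the complete symbol, and equals $\res k_{-Q}$. For a function $f$ we have $\res(fP)=\res(Pf)=f\res P$. Moreover $\Res[P,P']=0$ if $P$ or $P'$ is compactly supported.
\end{lem}

\begin{proof}
If $P\in\cJ$, then $\res P=0$ because $\ct\circ\, t\partial_t=0$. The term $k_i$ contributes $t^{-i-Q}\dot k_i(0)$ to the expansion of $\dot P_t(x,x)$. The assertion about $f$ is clear. Finally $\Tr([\dot P_t,P'_t]+[P_t,\dot P'_t])=0$ for each $t$, since each commutator contains a smoothing factor.
\end{proof}

\section{The Radul cocycle}

\subsection{The logarithm}
Choose a homogeneous norm $\|w\|$ on $V$ which is smooth off the zero section. Let $\mu$ be the multiple of $\|w\|^{-Q}|dw|$ which gives mass $1$ to $\{1<\|w\|<e\}$ in each fibre. Define a distribution $\ell$ on each fibre by
\[ \ell(f)=-\int\big(f(w)-f(0)\mathbf 1_{\|w\|<1}\big)\,\mu . \]
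Then $\varrho_{\lambda*}\ell=\ell+(\log\lambda)\,1$, where $1$ is the Dirac mass. It follows that $w^\beta\ell\in\Sigma^{-|\beta|}$ for $\beta\neq0$, and that the derivatives of $\ell$ along the base lie in $\Sigma^0$.

Choose identifications $E_{x'}\simeq E_x$ near the diagonal, equal to the identity on it. Let $L$ be the distribution on $\TT$ given in the chart by $\ell$, independently of $t$, times a properly supported cutoff equal to $1$ near the units. Such logarithms are studied in general in \cite{McD}. The wave front set of $L$ is conormal to the units, so $L$ is a two-sided multiplier of $\JJ$ by \cite{LMV}. We have $L_{\lambda t}-L_t-\log\lambda\in\JJ$ and
\begin{equation}\label{K}
\dot L=1+K,\qquad\text{where $K\in\JJ$ vanishes near the units.}
\end{equation}
Therefore $\delta=[L,\cdot\,]$ preserves each $\PP^m$. It induces a derivation of $\cS$, which acts on principal symbols as $[\ell,\cdot\,]$. The proof of Lemma \ref{res} also gives $\Res\circ\,\delta=0$ on $\cS_c$.

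\subsection{The boundary of the trace}
Let $\Gamma$ act on $M$, preserving the filtration, and on $E$. Elements of algebraic crossed products are written $\sum a_gU_g$. Traces and residues are extended by evaluating them on $a_1$. We have $\delta U_g=(L-gL)U_g$, where $L-gL\in\PP^0$ has principal symbol $\ell-g\ell$.

For compactly supported $P\in\cP\rtimes\Gamma$, put
\[ \Tr_L(P_1)=\ct\,\Tr\big(P_1-P_t-\dot P_tL_t-P_tK_t\big). \]
This makes sense because $\Tr(P_1-P_t)=\int_t^1\Tr\dot P_s\,ds/s$ has an expansion in integer powers of $t$ and $\log t$.

\begin{prop}\label{radul}
$\Tr_L$ is a well defined linear extension of the trace of smoothing operators, and $\Tr_L[P,P']=\Res(P\,\delta P')$. Hence the boundary $\partial[\Tr]\in\HP^1(\cS^0_c\rtimes\Gamma)$ is represented by the \emph{Radul cocycle}
\[ c(a_0,a_1)=\Res(a_0\,\delta a_1). \]
\end{prop}

\begin{proof}
If $P\in\cJ\rtimes\Gamma$, then $P+\dot PL+PK=t\partial_t(PL)$, and the trace of this has no constant term. So the formula gives $\Tr P_1$. This also shows that it does not depend on the lift.

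For a commutator, the term $\Tr(P_1-P_t)$ vanishes as in Lemma \ref{res}. The other two terms give, up to sign,
\begin{align*}
\Tr\big(([\dot P,P']+[P,\dot P'])L+[P,P']K\big)&=\Tr\big(\dot P[P',L]+P[\dot P',L]+P[P',K]\big)\\
&=-\Tr\big(t\partial_t(P\,\delta P')\big).
\end{align*}
This proves the formula. The boundary of a trace is represented by the Hochschild coboundary of any linear extension; see \cite{Nis} and \cite[Section 2.1]{Rod}.
\end{proof}

\section{A cocycle on principal symbols}

We use normalized cochains, with the usual differentials
\begin{align*}
B\varphi(a_0,\dots,a_m)&=\sum_{j=0}^m(-1)^{jm}\varphi(1,a_j,\dots,a_m,a_0,\dots,a_{j-1}),\\
b\varphi(a_0,\dots,a_m)&=\sum_{j=0}^{m-1}(-1)^j\varphi(a_0,\dots,a_ja_{j+1},\dots,a_m)+(-1)^m\varphi(a_ma_0,\dots,a_{m-1}).
\end{align*}
All commutators are graded. Forms which are integrated over $M$ take values in its orientation line, which is also that of $V$.

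\subsection{Model operators}
Let $\cD$ be the algebra of finite sums of terms $v^\alpha k$ with $k\in\Sigma^i$. These are families of operators on the groups $V_y$, modulo smoothing ones. If $f(v\bullet w)=\sum f_\beta(v)w^\beta$, then the product is determined by
\[ k\cdot f=\sum_\beta f_\beta(v)\,(w^\beta k). \]
We say that $v^\alpha k$ has \emph{order} $i$ and \emph{weight} $i-|\alpha|$. The commutator with $v^j$ lowers the order. Put $\res(v^\alpha k)=v^\alpha\res k$. Using the density $|dv|$ of a frame, we regard this as a polynomial in $v$.

The algebra $\cD$ contains the polynomial vector fields. In a frame it is stable under $d$, the derivative in $y$ of the kernel at fixed $(v,\tilde v)$, where $\tilde v=v\bullet w$. The variation of the group law enters through this derivative. The commutators of $\ell$ with $d$ and with elements of $\cD$ belong to $\cD$.

\subsection{Connection and curvature}
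Adjoin to the differential forms on $M$ odd variables $\eta_1,\dots,\eta_n$, which transform like $e_1,\dots,e_n$, and their differentials $\xi_j=d\eta_j$, which are even. Give $\eta_j$ and $\xi_j$ the weight $\nu_j$. We write $[c]_\eta$ for the coefficient in $c$ of $\eta_n\cdots\eta_1$, this product being placed on the right. The odd element
\[ \Theta=i\,\eta\cdot v=i\sum_j\eta_jv^j \]
does not depend on the frame.

Choose a connection on $V$ which preserves the grading, and a connection on $E$. Let $\omega,\omega^E$ be their matrices and $R,R^E$ their curvatures. For a matrix $a$, let $a^\#=-\sum(av)^j\partial_{v^j}$, so that $[a^\#,a'^\#]=[a,a']^\#$. Put $\zeta=\xi+\eta\omega$, which transforms linearly, and
\begin{equation}\label{F}
\nabla=d+\omega^\#+\omega^E,\qquad D=[\nabla+\Theta,\cdot\,],\qquad F=(\nabla+\Theta)^2=R^\#+R^E+i\,\zeta\cdot v .
\end{equation}
These operations have weight zero. They extend to the crossed product, with $DU_g=(\nabla-g\nabla)U_g$ and $[F,U_g]=(F-gF)U_g$. The Todd form of $V\otimes\mathbb C\simeq TM\otimes\mathbb C$ is
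\[ \Td=\det\frac{R}{e^R-1}. \]
As in $\tr e^{-R^W}$, we insert no factors $2\pi i$ in characteristic forms.

\subsection{The formula}
Let $c=\sum\zeta^\alpha c_\alpha$, where the $c_\alpha$ do not involve $\zeta$. Regarding $\partial_v$ as a row vector, put
\begin{equation}\label{trn}
\tr_\nabla(c)=i^{-n}\sum_\alpha\Big(-i\,\partial_v\,\frac{R}{e^R-1}\Big)^{\alpha}\,\res\big[e^{-R^\#-R^E}c_\alpha\big]_\eta\,\Big|_{v=0}.
\end{equation}
This is a differential form on $M$. For elements of the crossed product we take the coefficient of $U_1$. Next, put
\begin{equation}\label{br}
\langle c_0,\dots,c_m\rangle=\int_{0\le r_1\le\dots\le r_m\le1}\tr_\nabla\big(c_0\,e^{-r_1\ad F}(c_1)\cdots e^{-r_m\ad F}(c_m)\big)\,dr .
\end{equation}
Each part of $\ad F$ either raises the form degree or lowers the order, and the residue vanishes in orders below $-Q$. So only finitely many terms of the exponentials contribute, and the integrand is a polynomial in $r$.

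For principal symbols $a_0,\dots,a_m$ whose orders add up to zero, we define
\begin{equation}\label{Ch}
\begin{split}
\Ch_m(a_0,\dots,a_m)={}&\sum_{j=1}^m(-1)^{j-1}\big\langle a_0,Da_1,\dots,Da_{j-1},[\ell,a_j],Da_{j+1},\dots,Da_m\big\rangle\\
&+\sum_{j=0}^m(-1)^j\big\langle a_0,Da_1,\dots,Da_j,D\ell,Da_{j+1},\dots,Da_m\big\rangle .
\end{split}
\end{equation}
The two sums generalize the cochains $\phi_{2k+1}$ and $\psi_{2k-1}$ of \cite{Rod}. Each $D$ has degree one in the $2n$ odd variables $dy,\eta$. Thus $\Ch_m=0$ for $m>2n+1$, and the component of degree $n$ vanishes for even $m$. For an operator from $E_0$ to $E_1$ we take $E=E_0\oplus E_1$, and all choices respect this decomposition.

\section{Computation of the Radul cocycle}

\subsection{Families and their models}
Let $\cF$ be the algebra of smooth families $C=(C_y)_{y\in M}$ of complete symbols on $M$. It contains $\cS$, as the constant families, and locally the functions $v^j(y,\cdot)$. Here $d$ denotes the derivative in $y$ at fixed $x$. The group $\Gamma$ acts on $x$ and $y$ simultaneously, and commutes with $d$.

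Expand the kernel of $C_y$ as in \eqref{exp}, and then take the Taylor series at $v=v(y,x)=0$:
\begin{equation}\label{double}
C\sim\sum_{\alpha,i}v^\alpha k_{\alpha,i}(y;w),\qquad k_{\alpha,i}\in\Sigma^i .
\end{equation}
We say that $C$ has \emph{weight} $\le q$ if only terms with $i-|\alpha|\le q$ occur. The terms of weight exactly $q$ are then finite in number. Their sum, an element of $\cD$, is the \emph{model} of $C$. A constant family of order $m$ has weight $\le m$, and its model is its principal symbol.

The chart $v$ and the identifications $E_x\simeq E_y$ transport the operator $\nabla$ of \eqref{F} to a neighbourhood of the diagonal of $M\times M$. There it has the form $d+A^{\rm lin}$, where $A^{\rm lin}$ is a $1$-form on $M$ with values in families of first order differential operators. We extend $A^{\rm lin}$ by a cutoff, and call $d+A^{\rm lin}$ a \emph{linear connection}. Its translates by $\Gamma$ are linear connections for other choices. The following lemma is proved in Appendix A.

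\begin{lem}\label{weights}
\begin{enumerate}
\item[(i)] $C$ has weight $\le q$ if and only if, near the diagonal, it is locally a finite sum $\sum v^\alpha C_\alpha$ with $C_\alpha$ of order $\le q+|\alpha|$. Its model is then $\sum v^\alpha\sigma_{q+|\alpha|}(C_\alpha)|_{x=y}$. Weights and models do not depend on the Carnot chart.
\item[(ii)] Weights add under composition, and the model of a product is the product of the models.
\item[(iii)] The commutator with a linear connection preserves weights and commutes with passing to models. The curvature of a linear connection, and the difference of two linear connections, have weight $\le0$. Their models are the corresponding curvature and difference in $\cD$.
\item[(iv)] $[\nabla,L]$ and $[v^j,L]$ have weights $\le0$ and $\le-\nu_j$, with models $[\nabla,\ell]$ and $[v^j,\ell]$.
\item[(v)] Let $C$ have weight $\le-Q-|\alpha|$, and write $\res C=h(y,v)|dv|$. Then $\partial_v^\alpha h(y,0)$ is equal to the same derivative of the residue of the model.
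\end{enumerate}
\end{lem}

\subsection{A trace localized at the base point}
We now let $\xi$ vary in $\R^n$. Let $\phi$ be a real linear combination of Carnot charts. Denote by $\cB_\phi$ the space of elements which in each frame have the form
\[ c=e^{-i\xi\cdot\phi}\,p(\xi). \]
Here $p(\xi)$ is a family with coefficients in forms and in the variables $\eta$. We require that it be a polynomial in $\xi$ modulo families of arbitrarily low order, and we write $p\sim\sum\xi^\alpha p_\alpha$. Since the commutator with a function lowers the order, we have
\begin{equation}\label{phase}
C\,e^{-i\xi\cdot\phi}\sim e^{-i\xi\cdot\phi}\sum_{l\ge0}\frac1{l!}\ad(i\xi\cdot\phi)^l\,C .
\end{equation}
Hence $\cB_\phi\cB_{\phi'}\subset\cB_{\phi+\phi'}$. Each $\cB_\phi$ is stable under $d$ and $\delta$.

Suppose that $\phi$ is a Carnot chart. For $y$ in a small open set, choose a cutoff $\chi(x)$ which equals $1$ near that set and is supported where $\phi(y,\cdot)$ is a chart. By Lemma \ref{res}, $\Res(\chi c)$ is a finite sum of monomials in $\xi$ times Fourier transforms of test functions. It is therefore a Schwartz function of $\xi$, uniformly in any parameters ranging over compact sets. Put
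\begin{equation}\label{tau}
\tau(c)=(2\pi i)^{-n}\int_{\R^n}\Res\big(\chi\,[c]_\eta\big)\,d\xi=i^{-n}\sum_\alpha(-i\partial_\phi)^\alpha\res[p_\alpha]_\eta\Big|_{\phi=0}.
\end{equation}
In the last expression the density is divided by $|d\phi|$. That expression shows that $\tau(c)$ depends only on the germ of $c$ at $x=y$.

\begin{lem}\label{trace}
$\tau(c)$ is a globally defined form on $M$. We have $\tau d=d\tau$ and $\tau\delta=0$. Moreover $\tau[c,c']=0$ for $c\in\cB_\phi$ and $c'\in\cB_{\phi'}$, whenever $\phi+\phi'$ is a Carnot chart.
\end{lem}

\begin{proof}
A change of frame acts on $\eta$ by a matrix. It acts on $\xi$ by the same matrix, followed by a nilpotent translation. The translation does not change the integral. The two Jacobians cancel up to a sign, which is absorbed by the orientation line.

The part $\sum\xi_j\partial_{\eta_j}$ of $d$ does not contribute to $[\,\cdot\,]_\eta$, and the remaining part commutes with the integrals. Finally,
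\[ \Res(\chi[c,c'])=\Res([\chi,c]\,c'),\qquad \Res(\chi\,\delta c)=-\Res((\delta\chi)\,c). \]
The symbols $[\chi,c]$ and $\delta\chi$ vanish near $y$, so both expressions have integral zero in $\xi$.
\end{proof}

On the crossed product we apply $\tau$ to the coefficient of $U_1$. It is then a graded trace modulo forms $g\beta-\beta$ with $\beta$ compactly supported. Such forms have integral zero.

\subsection{The cochains of a connection}
Let $A$ be any $1$-form on $M$, or on $M\times[0,1]$, with values in families of differential operators. In this subsection put
\[ \cA=A+\Theta,\qquad D=d+\ad\cA,\qquad F=d\cA+\cA^2,\qquad DL=[\cA,L]. \]
The curvature $F$ is $i\xi\cdot v$ plus terms of positive form degree. So a finite Duhamel series defines $e^{-sF}\in\cB_{sv}$ for real $s$. Put
\[ \langle c_0,\dots,c_m\rangle_A=\int_{\Delta^m}\tau\big(c_0e^{-s_0F}c_1e^{-s_1F}\cdots c_me^{-s_mF}\big)\,ds . \]
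After the $U_g$ are moved to the right, the phase of the integrand is a convex combination of translates of $v$. It is therefore a Carnot chart, as \eqref{tau} requires.

For $a_j\in\cS_c\rtimes\Gamma$, define $\varphi^A_m(a_0,\dots,a_m)$ by the right side of \eqref{Ch}, with $L$ in place of $\ell$ and with these brackets. It vanishes for $m>2n+2$.

\begin{prop}\label{closed}
$d\varphi^A_m=-B\varphi^A_{m+1}-b\varphi^A_{m-1}$, modulo the forms $g\beta-\beta$.
\end{prop}

This is proved in Appendix B. By Stokes' formula, $\int_M\varphi^A$ is a $(B,b)$-cocycle. Now take $A=\kappa A^{\rm lin}$ on $M\times[0,1]$, where $\kappa$ is the coordinate of the interval. The cochain $\int_{M\times[0,1]}\varphi^A$ then cobounds, up to sign, the difference of the cocycles attached to $A^{\rm lin}$ and to $0$. It remains to compute these two.

\subsection{The trivial connection}

\begin{prop}\label{flat}
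The cocycle $\int_M\varphi^0$ is equal to the Radul cocycle.
\end{prop}

\begin{proof}
Here $F=d\Theta=i\xi\cdot v-i\eta\cdot dv$, and its translates by $\Gamma$ have the same form. Thus each $dy$ comes with an $\eta$. The elements $Da=[\Theta,a]$ and $DL=[\Theta,L]$ contain an $\eta$ and no $dy$. A term of form degree $n$ has already used $n$ of the $\eta$'s, so it contains no such element. The only term left is $\langle a_0,a\rangle_0$, with $m=1$ and $a=\delta a_1$.

Since $a_0$, $a$ and $F$ are killed by $d$, we have $[F,a]=d[\Theta,a]$ and
\[ \frac{\partial}{\partial s}\,\tau\big(a_0e^{-sF}a\,e^{-(1-s)F}\big)=-d\,\tau\big(a_0e^{-sF}[\Theta,a]\,e^{-(1-s)F}\big). \]
So the integral over $M$ does not depend on $s$, and equals $\int_M\tau(e^{-F}a_0a)$.

At $x=y$ we have $dv^j=-\theta^j$, where $\theta^j=d_xv^j$ is the coframe defined by the chart. The top term of $e^{i\eta\cdot dv}$ is therefore $\prod_j(i\theta^j\eta_j)=i^n\theta^1\cdots\theta^n\,\eta_n\cdots\eta_1$. By \eqref{tau}, the component of degree $n$ of $\tau(e^{-F}a_0a)$ is the density $\res(a_0a)$.
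\end{proof}

\subsection{The linear connection}

\begin{prop}\label{linear}
Let $A=A^{\rm lin}$. If the orders of $a_0,\dots,a_m$ add up to zero, then
\[ \varphi^A_m(a_0,\dots,a_m)=\Td\wedge\Ch_m(\sigma(a_0),\dots,\sigma(a_m)). \]
\end{prop}

\begin{proof}
Consider one of the brackets $\langle c_0,\dots,c_l\rangle_A$ in $\varphi^A_m$. By Lemma \ref{weights}, the weights of its entries add up to at most zero, and their models are the corresponding entries in \eqref{Ch}. For the factors $DU_g=(\nabla-g\nabla+\Theta-g\Theta)U_g$, we use here that $\Theta-g\Theta$ has negative weight. Near the diagonal $F$ is given by \eqref{F}, and has weight $\le0$.

Put $r_j=s_0+\dots+s_{j-1}$. By Lemma \ref{trace}, the integrand of the bracket is $\tau(e^{-F}c)$, where $c$ is the coefficient of $U_1$ in
\[ c_0\,(e^{-r_1F}c_1e^{r_1F})\cdots(e^{-r_lF}c_le^{r_lF}). \]
Expand the exponentials by Duhamel's formula, move the $U_g$ to the right, and move the phases to the left by \eqref{phase}. This gives $e^{-F}c=e^{-i\xi\cdot\phi}p$, with $\phi$ a Carnot chart.

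By Lemma \ref{weights}, $p$ has weight $\le0$, and its model results from the same operations performed in $\cD$, where all Carnot charts become $v$. Since $\xi^\alpha\eta_n\cdots\eta_1$ has weight $|\alpha|+Q$, the family $[p_\alpha]_\eta$ has weight $\le-Q-|\alpha|$. Apply Lemma \ref{weights}(v) in the chart $\phi$. It shows that \eqref{tau} is unchanged when everything is replaced by its model. In the model, $c$ is the argument of $\tr_\nabla$ in \eqref{br}.

We have $e^{-s\ad R^\#}(\zeta\cdot v)=\zeta e^{sR}v$. Solving the differential equation for $e^{-sF}$ gives
\[ e^{-F}=\exp\Big(-i\,\zeta\,\frac{e^R-1}{R}\,v\Big)\,e^{-R^\#-R^E}. \]
In the integral over $\xi$, take $\zeta\,(e^R-1)/R$ as the new variable. The Jacobian is $\Td$. Fourier inversion then replaces the new variable by $-i\partial_v$ at $v=0$. This yields $\tau(e^{-F}c)=\Td\wedge\tr_\nabla(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
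By Propositions \ref{closed}, \ref{flat} and \ref{linear}, the pull-back of $\Phi$ is a cocycle cohomologous to the Radul cocycle. Since the principal symbol map is onto, $\Phi$ is itself a cocycle. Proposition \ref{radul} gives the last assertion.
\end{proof}

\section{Index theorems}

From now on $\Gamma$ is trivial.

\subsection{The Fredholm index}\label{fred}

\begin{proof}[Proof of Theorem \ref{index}]
Let $P'$ be a parametrix of $P$, and let $a,a'$ be the complete symbols of $P,P'$. Put $Z=1_{E_0}-1_{E_1}$. Since $\Ind P=\Tr(1_{E_0}-P'P)-\Tr(1_{E_1}-PP')$, Proposition \ref{radul} gives
\begin{equation}\label{ind}
\Ind P=c(a,a')+\Tr_L(Z).
\end{equation}
Take $A=\kappa A^{\rm lin}$, and consider the following form on $M\times[0,1]$:
\[ \psi=\sum_{l\ge0}(-1)^l\,l!\,\varphi^A_{2l+1}(a,a',\dots,a,a'). \]
Put $x_0=-\varphi^A_0(Z)$, and for $l\ge1$ put
\[ x_l=\varphi^A_{2l}(1,a,a',\dots,a,a')-\varphi^A_{2l}(1,a',a,\dots,a',a). \]
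The idempotents $1_{E_0}$ and $1_{E_1}$ commute with $\cA$ and $L$. So on the chain $(a,a',\dots,a,a')$ we have $B\varphi^A_{2l+2}=(l+1)x_{l+1}$ and $b\varphi^A_{2l}=x_l$. By Proposition \ref{closed} the sum for $d\psi$ telescopes, and
\begin{equation}\label{dpsi}
d\psi=\varphi^A_0(Z).
\end{equation}

Both terms involving $Z$ vanish. First, $\Tr_L(Z)=-\ct\Tr(ZK_t)=0$ by \eqref{K}. Second, $\varphi^A_0(Z)$ is computed from the residue densities of operators $X_1[X_2,L]X_3$, where the $X_j$ are differential operators. The derivative $t\partial_t$ of such a family is $X_1[X_2,K_t]X_3$, and its kernel vanishes near the diagonal.

So $\psi$ is closed. At $\kappa=0$ its integral is $c(a,a')=\Ind P$, by Proposition \ref{flat}. At $\kappa=1$ it equals $\Td\wedge\Ch(u)$, by Proposition \ref{linear}. This proves the index formula. Since $\Td$ is closed and invertible, $\Ch(u)$ is closed.

For the symbol $u\otimes1_W$, use the tensor product connection. Then $R^W$ commutes with all the other terms, and contributes the factor $\tr e^{-R^W}$ to \eqref{trn}.
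\end{proof}

\subsection{Abelian osculating groups}
Suppose that every $V_y$ is abelian. By Fourier transform, principal symbols become homogeneous functions $a(y,p)$ on $V^*\smallsetminus0$, acting as $a(y,-i\partial_v)$. Orient $V^*\simeq T^*M$ by $\prod dp_j\wedge dy^j$. Orient the cosphere bundle $S^*_HM$ as the boundary of the ball bundle.

\begin{prop}
If the osculating groups are abelian, and $E$ and its connection are trivial, then
\[ \Phi_m(a_0,\dots,a_m)=\frac1{(2\pi i)^n\,m!}\int_{S^*_HM}\Td\wedge\tr(a_0\,da_1\cdots da_m). \]
\end{prop}

\begin{proof}
We have $[\ell,a]=0$ and $Da=\nabla a-\eta\cdot\partial_pa$. Identify $\eta$ with $-(dp-p\omega)$. Then $D$ becomes the de Rham differential of $V^*$, and $\ad F=(pR-\zeta)\cdot\partial_p$.

The operator $e^{-R^\#}$ has left symbol $e^{ip(e^R-1)v}$. So for $c=c(y,p,\zeta)$, formula \eqref{trn} reads
\[ \tr_\nabla(c)=i^{-n}\res\,[c(y,p,pR)]_\eta . \]
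The substitution $\zeta=pR$ kills the range of $\ad F$. Hence the exponentials in \eqref{br} can be dropped. The $m+1$ terms in the second sum of \eqref{Ch} are then equal, and
\[ \Ch_m=\frac{i^{-n}}{m!}\,\res\,[d\hat\ell\;a_0\,da_1\cdots da_m]_\eta , \]
where $\hat\ell$ is the Fourier transform of $\ell$.

Let $\mathcal E$ be the generator of the dilations. A symbol $h$ of degree $-Q$ has residue $(2\pi)^{-n}\int\tr(h)\,\iota_{\mathcal E}(dp_1\cdots dp_n)$, the integral being over the unit sphere. Since $\iota_{\mathcal E}d\hat\ell=1$ and $\iota_{\mathcal E}da_j=0$, the result follows.
\end{proof}

Up to orientation and normalization, this is the cocycle of \cite{Rod} for the trivial foliation, and that of \cite{PR} for a general foliation without group action. For the trivial filtration it gives the Atiyah--Singer formula.

\subsection{Fixed points}
We take the setting of Theorem \ref{fixed}. By averaging, we make all auxiliary choices invariant, including $P'$ and the lifts to $\cP$. Let $U_\gamma$ be the action of $\gamma$ on sections, and let $Y$ be a component of the fixed point set.

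Write $V|_Y=V'\oplus V''$, where $V'$ and $V''$ are the kernel and range of $1-\gamma$. Write $v=(v',v'')$ accordingly. Let $n'$ and $Q'$ be the rank and the homogeneous dimension of $V'$. For $y\in Y$, the map $\gamma$ is linear in the chart $v(y,\cdot)$. So $Y$ is locally $\{v''=0\}$, and the sets $\{v'(y,\cdot)=0\}$ are the fibres of a tubular neighbourhood of $Y$.

Let $f(v)$ be a homogeneous polynomial and let $k\in\Sigma^m$. Define $\res_\gamma(fk)$ as the part of degree $\deg f-m-Q'$ in the Taylor series at $v'=0$ of
\begin{equation}\label{twres}
\int_{V''_y}f(v)\,\tr\big(\dot k(v^{-1}\bullet\gamma v)\,\gamma\big)\,dv''.
\end{equation}
This is independent of the representative $k$. Indeed, if $k$ is smooth and $\dot k$ is replaced by $\lambda^{-m}\varrho_{\lambda*}k$, the part of that degree does not depend on $\lambda$.

We define $\Ch_\gamma(u)$ by the same formulas as $\Ch(u)$, over the base $Y$ and with $\res_\gamma$ in place of $\res$. The quantities $n$, $\eta$, $\Theta$, $\partial_v$ and $R/(e^R-1)$ now refer to $V'$, while $R^\#$ still acts on all of $V$. We write $\Td(Y)$ for the Todd form of $V'\simeq TY$.

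\begin{proof}[Proof of Theorem \ref{fixed}]
\emph{The twisted residue.} For $S\in\JJ$, consider the density $\beta_t(x)=\tr(S_t(x,\gamma x)\gamma)$, whose integral is $\Tr(S_tU_\gamma)$. For small $t$ it is supported near the fixed point set. Let $x$ have coordinates $\varrho_tv$ at $y\in Y$. By \eqref{law}, $\varrho_t^{-1}v(x,\gamma x)$ is smooth in $(t,y,v)$ and equals $v^{-1}\bullet\gamma v$ at $t=0$. This value vanishes only when $v''=0$. Since $S$ is properly supported, homogeneity gives
\begin{equation}\label{supp}
\|v(y,x)\|\le\text{const}\cdot\big(t+\|v'(y,x)\|\big)\qquad\text{on the support of $\beta_t$ near $y$.}
\end{equation}

Parametrize the tubular neighbourhood by $y_1\in Y$ and $z\in V''_{y_1}$, with $v(y_1,x)=\varrho_tz$. In these variables $t^{Q'}\beta_t$ is smooth up to $t=0$. By \eqref{supp} it is compactly supported in $z$. For small $t$, the map $y_1\mapsto v'(y,x)$ is a local diffeomorphism. So the push-forward of $t^{Q'}\beta_t$ by $v'(y,\cdot)$ is smooth in $(t,y,v')$ near $v'=0$.

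For a family $C$, put $\Res_\gamma C=\ct\Tr(\dot C_tU_\gamma)$. Let $\res_\gamma C$ be the constant term of the push-forward of $\beta_t$ for $S=\dot C$. This density vanishes if $C$ has order below $-Q'$. By \eqref{supp}, its germ at $v'=0$ depends only on the germ of $C$ at $y$.

On invariant operators $\Tr(\,\cdot\,U_\gamma)$ is a trace. Hence the proofs of Proposition \ref{radul}, Lemma \ref{trace} and Proposition \ref{closed} apply to invariant families over $Y$, with the phase $\xi\cdot v'$ and invariant cutoffs. We obtain a trace $\tau$ and a form $\psi$ on $Y\times[0,1]$. The twisted versions of \eqref{ind} and \eqref{dpsi} hold, with the same proofs.

\emph{The end $\kappa=0$.} The argument of Proposition \ref{flat} reduces $\int_Y\psi$ to $\int_Y\tau(e^{-F}C)$, with $C=a\,\delta a'$. Let $\pi$ be the tubular projection. Differentiating $v'(\pi(x),x)=0$ gives $d_xv'=-d_yv'\circ d\pi$. So the top component of $\tau(e^{-F}C)$ is the constant term of the integral of $\beta_t$ along the fibres of $\pi$. Summing over $Y$, we get $\Res_\gamma(a\,\delta a')$.

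\emph{The end $\kappa=1$.} Let $C=fC'$, where $f$ is a monomial in $v$ and $C'$ has order $m$ and principal symbol $k$ at $y$. Let $h_t(v')$ be the push-forward for $S=\dot C$, and let $h$ be the function \eqref{twres}. Substitute $\varrho_tv$ for $v$ in the integral which defines $h_t$. By \eqref{supp} the new variable $v''$ stays bounded when the new $v'$ does, so
\[ \partial_{v'}^\alpha h_t(0)=t^{\deg f-m-Q'-|\alpha|}\big(\partial_{v'}^\alpha h(0)+O(t)\big). \]
The exponent is nonnegative when $m-\deg f\le-Q'-|\alpha|$. Together with Lemma \ref{weights}(i), this proves Lemma \ref{weights}(v) for $\res_\gamma$, with $Q'$ in place of $Q$. The proof of Proposition \ref{linear} now gives $\psi|_{\kappa=1}=\Td(Y)\wedge\Ch_\gamma(u)$.

\emph{The terms involving $Z$.} These need no longer vanish. For families $X$ of differential operators, define $\tilde\tau$ in the same way as $\tau$, with $-XK_t$ in place of $\dot X_t$. It commutes with $d$.

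We have $\varphi^A_0(Z)=\tau(Ze^{-F}[\cA,L])$, and $t\partial_t[\cA,L]=[\cA,K]$. Move $\cA$ around the trace. As in Lemma \ref{trace}, the terms $[\cA,\chi]$ do not contribute. Since $[e^{-F},\cA]=de^{-F}$, we obtain
\[ \varphi^A_0(Z)=-d\,\tilde\tau(Ze^{-F}). \]
By \eqref{dpsi}, the form $\psi+\tilde\tau(Ze^{-F})$ is closed.

At $\kappa=0$, the computation along the fibres of $\pi$ shows that $\sum_Y\int_Y\tilde\tau(Ze^{-F})=-\ct\Tr(ZK_tU_\gamma)$. This is the twisted version of $\Tr_L(Z)$. So by \eqref{ind}, the integrals of our closed forms add up to the left side of the theorem.

At $\kappa=1$, the curvature $F$ contains no $\eta$ once $\zeta$ is taken as the variable. Hence $\tilde\tau(Ze^{-F})=0$ if $n'>0$. If $Y$ is a point $y$, its value is
\[ -\tr(Z\gamma)\int_{V_y}K_0(v^{-1}\bullet\gamma v)\,dv=\frac{\tr(Z\gamma)}{|\det(1-\gamma)|}. \]
Indeed, $v\mapsto v^{-1}\bullet\gamma v$ is a triangular polynomial diffeomorphism with Jacobian $\det(\gamma-1)$. Also $\int K_0=-1$, because dilations preserve the total mass of $L_0$. Stokes' formula completes the proof.
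\end{proof}

\appendix

\section{Proof of Lemma \ref{weights}}

We work in a local frame of $V$ and a local trivialization of $E$. The identifications $E_x\simeq E_y$ are then matrix functions equal to $1$ on the diagonal, and they do not affect models.

(i) A sum of the stated form clearly has the stated weight and model. Conversely, let $C$ have weight $\le q$. Modulo order $q$, its kernel is a finite sum of terms $k_i(y,v;w)$ of degree $i>q$ in $w$. The Taylor coefficients of $k_i$ in $v$ of degree below $i-q$ are smooth, so we may subtract them. Taylor's formula with integral remainder then writes $k_i=\sum v^\alpha k^{(\alpha)}_i$, with $|\alpha|\ge i-q$ and $k_i^{(\alpha)}$ of degree $i$. This is the required form.

Principal symbols are intrinsic, and a change of Carnot chart modifies $v^\alpha$ by terms of higher degree. So the description does not depend on the chart.

(ii) The kernel of $Cv^j$ is that of $C$ multiplied by $\tilde v^j$. Multiplying \eqref{double} by $v^\alpha w^\beta$ lowers the weight by $|\alpha|+|\beta|$. By \eqref{law}, passing from $C$ to $Cv^j$ therefore lowers the weight by $\nu_j$, and multiplies the kernel of the model by $(v\bullet w)^j$. This proves (ii) when the second factor is $v^j$, hence when it is a monomial.

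In general, write the second factor as $\sum v^\beta C'_\beta$ by (i). Then write $Cv^\beta=\sum v^\alpha C_{\alpha\beta}$, again by (i). The product is $\sum v^\alpha C_{\alpha\beta}C'_\beta$, and we conclude by the multiplicativity of principal symbols.

(iii) Evaluate a linear connection on a vector field $X_0$ in the variable $y$. In the coordinates $(y,v)$ it becomes a vector field
\[ X=X_0+\sum_j a^j(y,v)\,\partial_{v^j} \]
plus a matrix function, and the latter is handled by (ii). The function $a^j$ vanishes to order $\ge\nu_j$, and its terms of degree $\nu_j$ are those of the model connection. This holds even if the connection is built from another Carnot chart.

The kernel of $[X,C]$ is the Lie derivative of the kernel of $C$ along $X+\sum a^j(y,\tilde v)\partial_{\tilde v^j}$. When $X_0=0$, the kernel of $X$ itself is the derivative of the kernel of $1$ along $X$, at fixed $\tilde v$. This second case covers curvatures and differences of connections.

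By \eqref{law}, the change of variables from $\tilde v$ to $w$ preserves orders of vanishing. On terms of lowest degree it reduces to $\tilde v=v\bullet w$. So in both cases the vector field becomes $X+\sum b^j(y,v,w)\partial_{w^j}$. Here $b^j$ vanishes to order $\ge\nu_j$, and its terms of degree $\nu_j$ are the ones found in the model. This field acts on a kernel $k\,|dw|$ by
\[ k\longmapsto X_0k+\sum_j a^j\,\partial_{v^j}k+\sum_j\partial_{w^j}(b^jk). \]
Each term preserves weights, and only the parts of degree $\nu_j$ of $a^j$ and $b^j$ contribute to the model.

(iv) The expansion \eqref{double} of $L$ consists of $\ell(y;w)$ and of homogeneous terms of negative weight. In a commutator, the functions $b^j$ and $\tilde v^j-v^j$ vanish at $w=0$, and so does the factor coming from the matrix function. Thus $\ell$ only occurs multiplied by some $w^\beta$ with $\beta\neq0$, or differentiated along the base. These distributions are homogeneous, so the computations of (ii) and (iii) apply.

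(v) By Lemma \ref{res}, the Taylor series of $h$ is $J(y,v)\sum_\beta v^\beta\res k_{\beta,-Q}$. Here $J$ is the ratio of $|dw|$ to $|d\tilde v|$ at $w=0$, and $J(y,0)=1$. The hypothesis leaves only terms with $|\beta|\ge|\alpha|$. Those with $|\beta|=|\alpha|$ form the residue of the model. \qed

\section{Proof of Proposition \ref{closed}}

This is the usual computation for the JLO cocycle \cite{JLO,GS}. Adjoin an odd scalar $\varepsilon$ with $\varepsilon^2=0$ and $d\varepsilon=0$. Put
\[ \tau(\varepsilon c)=\varepsilon\,\tau(c),\qquad \DD=D+\varepsilon\delta,\qquad \FF=F-\varepsilon\,DL . \]
Since $L$ does not depend on $y$, we have $\DD^2=\ad\FF$ and $\DD\FF=0$. Lemma \ref{trace} gives $\tau\DD=d\tau$.

Let $\{c_0,\dots,c_m\}$ be the bracket $\langle c_0,\dots,c_m\rangle_A$ formed with $\FF$ instead of $F$. It is invariant under graded cyclic permutations, and it satisfies
\begin{align*}
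\{c_0,\dots,c_m\}&=\sum_{j=0}^m\{c_0,\dots,c_j,1,c_{j+1},\dots,c_m\},\\
d\{c_0,\dots,c_m\}&=\sum_{j=0}^m(-1)^{\deg c_0+\dots+\deg c_{j-1}}\{c_0,\dots,\DD c_j,\dots,c_m\},\\
\{\dots,c_{j-1},[\FF,c_j],c_{j+1},\dots\}&=\{\dots,c_{j-1}c_j,c_{j+1},\dots\}-\{\dots,c_{j-1},c_jc_{j+1},\dots\}.
\end{align*}
In the last line indices are read cyclically. The first identity expresses $\sum s_j=1$. The second follows from $\DD e^{-s\FF}=0$. The third follows from
\[ \int_0^re^{-s\FF}[\FF,c]\,e^{-(r-s)\FF}\,ds=c\,e^{-r\FF}-e^{-r\FF}c . \]
All these operations commute with the integral over $\xi$, by the uniform Schwartz decay noted before \eqref{tau}.

Put $\vartheta_m(a_0,\dots,a_m)=\{a_0,\DD a_1,\dots,\DD a_m\}$. The second identity gives
\[ d\vartheta_m=\{\DD a_0,\dots,\DD a_m\}+\sum_{j=1}^m(-1)^{j-1}\{a_0,\DD a_1,\dots,[\FF,a_j],\dots,\DD a_m\}. \]
The first term is $B\vartheta_{m+1}$, by cyclic invariance and the first identity. The sum is $b\vartheta_{m-1}$, by the third identity and the Leibniz rule.

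Finally we extract the coefficient of $\varepsilon$ in $\vartheta_m$. It arises either from a factor $\varepsilon\,\delta a_j$, or from an insertion of $\varepsilon\,DL$ by Duhamel's formula. Moving $\varepsilon$ to the left produces the signs in \eqref{Ch}, so this coefficient is $\varphi^A_m$. Since $d$ anticommutes with $\varepsilon$, the proposition follows. \qed

\begin{thebibliography}{99}
\bibitem{BvE} P. Baum, E. van Erp, \emph{K-homology and index theory on contact manifolds}, arXiv:1107.1741.
\bibitem{CY} N. Couchet, R. Yuncken, \emph{A groupoid approach to the Wodzicki residue}, arXiv:2303.15787.
\bibitem{DH} S. Dave, S. Haller, \emph{The heat asymptotics on filtered manifolds}, arXiv:1712.07104.
\bibitem{vE} E. van Erp, \emph{The Atiyah--Singer index formula for subelliptic operators on contact manifolds, I, II}, arXiv:0804.2490, arXiv:0804.2492.
\bibitem{vEY} E. van Erp, R. Yuncken, \emph{A groupoid approach to pseudodifferential calculi}, arXiv:1511.01041.
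\bibitem{Ewe} E. Ewert, \emph{Pseudodifferential operators on filtered manifolds as generalized fixed points}, arXiv:2110.03548.
\bibitem{Get} E. Getzler, \emph{Pseudodifferential operators on supermanifolds and the Atiyah--Singer index theorem}, Comm. Math. Phys. 92 (1983).
\bibitem{GS} E. Getzler, A. Szenes, \emph{On the Chern character of a theta-summable Fredholm module}, J. Funct. Anal. 84 (1989).
\bibitem{GK} M. Goffeng, A. Kuzmin, \emph{Index theory of hypoelliptic operators on Carnot manifolds}, arXiv:2203.04717.
\bibitem{Gor} A. Gorokhovsky, \emph{Characters of cycles, equivariant characteristic classes and Fredholm modules}, Comm. Math. Phys. 208 (1999).
\bibitem{GvE1} A. Gorokhovsky, E. van Erp, \emph{The Heisenberg calculus, index theory and cyclic (co)homology}, arXiv:2010.02884.
\bibitem{GvE2} A. Gorokhovsky, E. van Erp, \emph{An equivariant index theorem for the Heisenberg calculus}, arXiv:2611.31538.
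\bibitem{JLO} A. Jaffe, A. Lesniewski, K. Osterwalder, \emph{Quantum K-theory I. The Chern character}, Comm. Math. Phys. 118 (1988).
\bibitem{LMV} J.-M. Lescure, D. Manchon, S. Vassout, \emph{About the convolution of distributions on groupoids}, J. Noncommut. Geom. 11 (2017).
\bibitem{MQ} V. Mathai, D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986).
\bibitem{McD} E. McDonald, \emph{Connes' trace theorem and the log-polyhomogeneous calculus for Carnot manifolds}, arXiv:2601.17794.
\bibitem{Moh1} O. Mohsen, \emph{On the deformation groupoid of the inhomogeneous pseudo-differential calculus}, Bull. Lond. Math. Soc. 53 (2021).
\bibitem{Moh2} O. Mohsen, \emph{On the index of maximally hypoelliptic differential operators}, arXiv:2201.13049.
\bibitem{Moh3} O. Mohsen, \emph{A groupoid approach to the Wodzicki residue and the Kontsevich--Vishik trace}, arXiv:2312.10415.
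\bibitem{NT} R. Nest, B. Tsygan, \emph{Algebraic index theorem}, Comm. Math. Phys. 172 (1995).
\bibitem{Nis} V. Nistor, \emph{Higher index theorems and the boundary map in cyclic cohomology}, Doc. Math. 2 (1997).
\bibitem{Per} D. Perrot, \emph{Pseudodifferential extension and Todd class}, arXiv:1112.1850.
\bibitem{PR} D. Perrot, R. Rodsphon, \emph{An equivariant index theorem for hypoelliptic operators}, arXiv:1412.5042.
\bibitem{Qui} D. Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES 68 (1988).
\bibitem{Rad} A. O. Radul, \emph{Lie algebras of differential operators, their central extensions, and W-algebras}, Funct. Anal. Appl. 25 (1991).
\bibitem{Rod} R. Rodsphon, \emph{Zeta functions, excision in cyclic cohomology and index problems}, arXiv:1309.2536.
\end{thebibliography}

\end{document}
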